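\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Mixing, rigidity and invariant chaotic sets]
{Mixing, rigidity of higher order and invariant chaotic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

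\begin{abstract}
We answer two questions of Li, L\"u and Xiao on invariant scrambled sets of
higher order in compact systems. Every compact connected manifold of dimension
at least three carries a strongly mixing $C^\infty$ diffeomorphism which has a
fixed point but no invariant $3$-$\delta$-scrambled set for any $\delta>0$.
For mixing subshifts with a fixed point, the orders of invariant scrambled sets
can stop at any prescribed $n\geq2$. On the other hand, all orders occur in every
transitive system with a fixed point and positive entropy, and under the
specification property they all occur in the distributional sense.
\end{abstract}

\maketitle

\section{Introduction}
Throughout this paper, a dynamical system $(X,f)$ consists of a compact metric
space $(X,d)$ and a continuous map $f\colon X\to X$. It is \emph{non-trivial} if
$X$ has at least two points. Let $n\geq2$ and $\delta>0$. A set $S\subset X$ with
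at least $n$ points is \emph{$n$-$\delta$-scrambled} if any distinct
$x_1,\dotsc,x_n\in S$ satisfy
\[
\liminf_{k\to\infty}\max_{i<j}d(f^kx_i,f^kx_j)=0\quad\text{and}\quad
\limsup_{k\to\infty}\min_{i<j}d(f^kx_i,f^kx_j)\geq\delta .
\]
For $n=2$ these are the $\delta$-scrambled sets, whose study goes back to Li and
Yorke \cite{LY75}. Pairs and larger tuples can behave differently, see
\cite{Do13,Mi26}. Under weak mixing they do not: Mycielski's theorem then gives
a dense set which is $n$-$\delta_n$-scrambled for every $n$, with suitable
$\delta_n>0$ (see e.g.\ \cite{LO12}).

It is harder to find a scrambled set which is \emph{invariant}, that is,
$f(S)\subset S$. Such a set forces a fixed point. In \cite{D05} Du characterized
the interval maps of positive entropy by the presence of an uncountable invariant
scrambled set for some iterate. In \cite{YL09} Yuan and L\"u found dense invariant
scrambled sets in all non-trivial transitive systems with a fixed point. In
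\cite{BGO10} Balibrea, Guirao and Oprocha proved that strong mixing allows one to
make them $\delta$-scrambled, and in \cite{FHLO16} Fory\'s, Huang, Li and Oprocha
identified uniform rigidity as the only obstruction to this. In \cite{FOW14}
Fory\'s, Oprocha and Wilczy\'nski obtained invariant distributionally
$\delta$-scrambled sets from the specification property.

In \cite{LLX18} Li, L\"u and Xiao derived these results from a dynamical version
of the Kuratowski--Mycielski theorem, and began the study of higher orders. They
reached $n=3$ for exact systems and all $n$ for the full shift, and they left two
questions. The terminology is recalled in Section~\ref{sec:scrambled}.

\begin{que}[{\cite[Question 3.16]{LLX18}}]\label{que:A}
Suppose that a non-trivial system with a fixed point is exact, or strongly mixing.
Must it have a dense invariant uniformly chaotic set which is
$n$-$\delta_n$-scrambled for all $n\geq2$, with suitable $\delta_n>0$?
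\end{que}

\begin{que}[{\cite[Question 3.21]{LLX18}}]\label{que:B}
Suppose that a non-trivial system with a fixed point has the specification
property. Must it have a dense invariant uniformly mean chaotic set which is
distributionally $n$-$\delta_n$-scrambled for all $n\geq2$, with suitable
$\delta_n>0$?
\end{que}

Our main result is that for strongly mixing systems the answer to
Question~\ref{que:A} is negative at the first possible order, even for
diffeomorphisms of any given manifold of dimension at least three.

\begin{thm}\label{thm:manifold}
Let $M$ be a compact connected smooth manifold of dimension at least three, with
or without boundary. Arbitrarily $C^\infty$-close to the identity there is a
strongly mixing $C^\infty$ diffeomorphism of $M$ with a fixed point which has a
dense invariant $2$-$\delta$-scrambled set for some $\delta>0$, but no invariant
$3$-$\delta'$-scrambled set for any $\delta'>0$.
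\end{thm}

We call $(X,f)$ \emph{mixing of order $n$} if for any non-empty open sets
$U_1,\dotsc,U_n$ there is $N$ such that $\bigcap_i f^{-k_i}(U_i)\neq\emptyset$
whenever $k_1\geq0$ and $k_{i+1}-k_i\geq N$ for all $i<n$. Order two is strong
mixing. No finite order of mixing repairs the failure.

\begin{thm}\label{thm:hierarchy}
For every $n\geq2$ there is a subshift with a fixed point which is mixing of order
$n$ and has a dense invariant $n$-$\delta$-scrambled set for some $\delta>0$, but
has no invariant $(n+1)$-$\delta'$-scrambled set for any $\delta'>0$.
\end{thm}

The remaining parts of the two questions have positive answers. For
Question~\ref{que:A}, the relevant consequence of exactness is positive entropy.

\begin{thm}\label{thm:entropy}
A transitive system with a fixed point and positive topological entropy has a
dense invariant uniformly chaotic set which is $n$-$\delta_n$-scrambled for all
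$n\geq2$, with suitable $\delta_n>0$. This applies to every non-trivial exact
system with a fixed point, and there the set can be chosen uniformly mean chaotic.
\end{thm}

\begin{thm}\label{thm:spec}
Let $(X,f)$ be a non-trivial system with $f$ surjective. If it has a fixed point
and the specification property, then it has a dense invariant uniformly mean
chaotic set which is distributionally $n$-$\delta_n$-scrambled for all $n\geq2$,
with suitable $\delta_n>0$.
\end{thm}

Question~\ref{que:B} was posed as the extension to all $n$ of
\cite[Proposition 3.20]{LLX18}, which concerns surjective maps of compact spaces,
and this is the setting in which we answer it. Constant maps show that
surjectivity is needed. We do not treat non-compact spaces.

The first three theorems are statements about the numbers
\[
\sep_n(f)=\inf_{0=k_1<\dotsb<k_n}\ \max_{z\in X}\ \min_{i<j}\
d(f^{k_i}z,f^{k_j}z).
\]
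We say that $f$ is \emph{$n$-rigid} if $\sep_n(f)=0$. For $n=2$ this is the
uniform rigidity of Glasner and Maon \cite{GM89}. By \cite[Theorem 3.11]{LLX18},
a non-trivial transitive system with a fixed point has a dense invariant
$n$-$\delta$-scrambled set for some $\delta>0$ exactly when it is not $n$-rigid.
Strong mixing excludes $2$-rigidity, and our task is to reconcile it with
$3$-rigidity. Systems which are strongly mixing but not mixing of order three were
found by Dekking and Keane \cite{DK78} and by Goodman and Marcus \cite{GoM78}.
We need a stronger failure, in which no point at all is separated at three
prescribed times.

The diffeomorphisms are limits of conjugates of twist maps, in the spirit of
Anosov and Katok \cite{AK70,FK04}. That method requires a circle action, and we
replace it by a solid torus whose embedding and circle action change at each step.
We also borrow from Fayad \cite{F02} the idea of obtaining mixing from mechanisms
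that take turns over alternating ranges of times.

The examples are constructed in Section~\ref{sec:examples}. In
Section~\ref{sec:scrambled} we pass to invariant scrambled sets and prove the four
theorems.

\section{Mixing systems which are rigid of higher order}\label{sec:examples}

\subsection{Diffeomorphisms}
Fix a compact connected smooth manifold $M$ of dimension $m+1\geq3$, with a
Riemannian distance $d$. The group $\Diff^\infty(M)$ carries the $C^\infty$
topology, which is completely metrizable.

\begin{thm}\label{thm:3-rigid}
Every neighbourhood of the identity in $\Diff^\infty(M)$ contains a strongly mixing
map $f$ with a fixed point for which there are integers $0<a_k<b_k$ such that
\[
\lim_{k\to\infty}\ \max_{x\in M}\ \min\{d(f^{a_k}x,x),\,d(f^{b_k}x,x)\}=0 .
\]
In particular $f$ is $3$-rigid.
\end{thm}

Let $\T=\R/\Z$ and $P=\T\times\R^m$, with points $(\varphi,u)$. For $E\subset\R^m$
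put $[E]=\T\times E$. We write $B(c,r)$ for a closed ball in $\R^m$, and
$e_1=(1,0,\dotsc,0)$. Let $\rho^c_t$ be the rotation of $\R^m$ about $c$ by the
angle $2\pi t$ in the first two coordinates, and let $Z_c$ be the vector field
generating the flow $\rho^c$. For a smooth function $\omega$ on $\R^m$ put
\[
S_\omega(\varphi,u)=(\varphi+\omega(u),u),\qquad
H(\varphi,u)=(\varphi,\rho^0_\varphi u).
\]
Identify an open subset of the interior of $M$ with $\R^{m+1}$, and define an
embedding $j_0\colon P\to M$ by
\[
j_0(\varphi,u)=(u_1,\,e^{u_2}\cos2\pi\varphi,\,e^{u_2}\sin2\pi\varphi,\,
u_3,\dotsc,u_m).
\]
All embeddings of $P$ are smooth and take values in the interior of $M$. We write
$j\simeq j'$ if two of them are isotopic through embeddings. We use two standard
consequences of the isotopy extension theorem \cite[Chapter 8]{H76}.
\begin{enumerate}
\item[(T1)] If $j\simeq j'$ and $C\subset P$ is compact, then $j'=\Psi\circ j$ on
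$C$ for some $\Psi\in\Diff^\infty(M)$.
\item[(T2)] In a connected manifold of dimension at least two without boundary,
any finite list of distinct points can be moved onto any other such list of the
same length by a compactly supported isotopy.
\end{enumerate}

A \emph{stage} is a quadruple $(j,c,\omega,\cU)$, where $j\colon P\to M$ is an
embedding, $c\in\R^m$, $\omega$ is a smooth function on $\R^m$, and $\cU$ is a
finite family of non-empty open subsets of $M$, such that:
\begin{enumerate}
\item[(S1)] $\omega=Z_c\Omega$ for a smooth function $\Omega$ with compact support;
\item[(S2)] there are a closed ball $J\subset\inte B(c,3)$ on which $\omega$ is not
constant, and points $\varphi_U\in\T$ with $j(\{\varphi_U\}\times J)\subset U$ for
all $U\in\cU$;
\item[(S3)] no member of $\cU$ is contained in $j[B(c,3)]$.
\end{enumerate}
To a stage we attach
\[
f=jS_\omega j^{-1},\qquad F=j[\supp\omega],\qquad T=j[B(c,3)],
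\]
where $f$ is extended to $M$ by the identity outside $F$. Let $\theta>0$ be the
length of the interval $\omega(J)$. If $t\geq1/\theta$ is an integer, then $t\omega$
takes every value modulo one on $J$. Hence
\begin{equation}\label{eq:twist}
f^t(U\cap j[J])\cap V\neq\emptyset\qquad\text{for all }U,V\in\cU
\text{ and }t\geq1/\theta .
\end{equation}

So the tube $T$ is responsible for mixing. In the next lemma we make the map almost
periodic on $F\setminus T$, and keep $T$ working until a new tube takes over.

\begin{lem}\label{lem:step}
Let $(j,c,\omega,\cU)$ be a stage, and let $\cU'\supset\cU$ be a finite family of
non-empty open sets, none of which is contained in $T$. Let $\cN$ be a
neighbourhood of $f$, let $\eps>0$ and $\tau\in\{-1,1\}$. Then there are an integer
$q\geq1/\eps$ and a stage $(j',c',\omega',\cU')$, with attached $f'$, $F'$, $T'$,
such that:
\begin{enumerate}
\item $f'\in\cN$, $T'\cap T=\emptyset$ and $j'\simeq jH^\tau$;
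\item if $U,V\in\cU$, $t\geq1$ and $f^t(U)\cap V\neq\emptyset$, then
$(f')^t(U)\cap V\neq\emptyset$;
\item $d((f')^qx,x)<\eps$ for all $x\in F\setminus T$;
\item if $jH^\tau\simeq j_0$, then $d((f')^qx,x)<\eps$ for all $x\in T'$.
\end{enumerate}
\end{lem}

\begin{proof}
A translation of $\R^m$ does not affect isotopy classes, so we may assume $c=0$.
Let $t_0=1/\theta$ be the threshold in \eqref{eq:twist}. Shrinking $\cN$, we may
assume that it is open and that all its members satisfy (2) for $t<t_0$. Choose
$R\geq6$ with $\supp\Omega\subset B(0,R-2)$, and put
\[
A=\{u\colon 3<|u|<R\},\qquad c'=(R+2)e_1,\qquad B'=B(c',3).
\]
Note that $u_1\geq R-1$ on $B'$.

\medskip
\noindent\textbf{Step 1: adjusting the embedding.}
Let $W$ be the complement of $j[B(0,R-2)]$ in the interior of $M$. It is connected,
since we have removed a closed tubular neighbourhood of a circle and $\dim M\geq3$.
Moving $j$ by a compactly supported isotopy of $W$ changes neither $f$, $F$, $T$,
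nor the conditions (S1)--(S3). We use this freedom to arrange that
\begin{enumerate}
\item[(a)] every $U\in\cU'$ meets $j[A]$;
\item[(b)] if $jH^\tau\simeq j_0$, then $jH^\tau[B']$ has diameter less than $\eps$.
\end{enumerate}
Suppose first that $jH^\tau\simeq j_0$. The sets $j_0[B']$ and $j_0[B(0,R-2)]$ are
separated by a hyperplane of $\R^{m+1}$, so the first lies in a closed Euclidean
ball disjoint from the second. As $H$ preserves $[B(0,R-2)]$, it follows from (T1)
that $jH^\tau[B']$ lies in a smoothly embedded closed ball in $W$. By a radial
isotopy supported in $W$, shrink this ball to a ball $D$ of diameter less than
$\eps$, so small that it contains none of the non-empty sets $U\cap W$, $U\in\cU'$.
This gives (b). If $jH^\tau\not\simeq j_0$, put $D=\emptyset$.

A set $U\in\cU'$ which meets $j[B(0,R-2)]\setminus T$ already satisfies (a). Every
other $U\in\cU'$ meets $W$, because $U\not\subset T$, and hence meets the connected
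manifold $W\setminus D$. The open set $j[A]$ also meets $W\setminus D$. So (T2),
applied in $W\setminus D$, gives (a) and does not disturb (b).

\medskip
\noindent\textbf{Step 2: a slow drift.}
We first describe a correction which restores (S1) about the new centre. Let $g$ be
a smooth function supported in $B(0,R+1)$, and put
$\bar g(u)=\int_0^1g(\rho^{c'}_tu)\,dt$. Then $\bar g$ vanishes near the axis of
$\rho^{c'}$. Fix a smooth function $\xi$ on the complement of that axis which
depends only on the angle about it, has average one, and vanishes where
$u_1\leq R+2$. Put
\[
\Lambda g=g-\xi\bar g .
\]
The operator $\Lambda$ is linear and continuous in the $C^\infty$ topology, the
supports of the functions $\Lambda g$ lie in a fixed compact set, and
$\Lambda g=g$ on $B(0,R+1)$. Moreover $\Lambda g$ has average zero on every orbit
of $\rho^{c'}$, so an integration by parts gives
\begin{equation}\label{eq:cobound}
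\Lambda g=Z_{c'}\Omega_g,\qquad\text{where }\
\Omega_g(u)=\int_0^1t\,(\Lambda g)(\rho_t^{c'}u)\,dt .
\end{equation}
The function $\Omega_g$ is smooth with compact support.

Choose $r_0<3$ with $J\subset B(0,r_0)$. Fix smooth radial functions
$\chi,\chi_0\geq0$ with the following properties. The function $\chi$ vanishes for
$|u|\leq r_0$ and for $|u|\geq R+1$, is positive for $r_0<|u|\leq R$, and equals one
on $\overline A$. The function $\chi_0$ is positive for $|u|\leq r_0$ and vanishes
for $|u|\geq3$. For an integer $q\geq1$ and $\kappa\in[0,1]$ put
\[
\gamma=(\chi+\kappa\chi_0)/q,
\]
and let $G_\kappa$ be the time-one map of the vector field
\begin{equation}\label{eq:field}
\omega\,\partial_\varphi+(H^\tau)_*\bigl((\Lambda\gamma)\,\partial_\varphi\bigr).
\end{equation}
These fields are supported in a fixed compact set. They depend continuously on
$\kappa$, and converge to $\omega\partial_\varphi$ as $q\to\infty$, uniformly in
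$\kappa$. Fix $q\geq1/\eps$ such that $jG_\kappa j^{-1}\in\cN$ for all
$\kappa\in[0,1]$. Observe that $G_0=S_\omega$ on $[B(0,r_0)]$.

If $\kappa>0$, then $\gamma>0$ on $B(0,R)$, so we can define a diffeomorphism
\[
K(\varphi,u)=\bigl(\varphi+\tau\,\Omega(u)/\gamma(u),\,u\bigr),
\]
equal to the identity outside $[\supp\Omega]$. On $[B(0,R)]$ we have
$(H^\tau)_*(\gamma\partial_\varphi)=\gamma(\partial_\varphi+\tau Z_0)$. Since
$Z_0\gamma=0$ and $Z_0\Omega=\omega$,
\[
K_*\bigl(\gamma(\partial_\varphi+\tau Z_0)\bigr)
=\gamma(\partial_\varphi+\tau Z_0)+\omega\,\partial_\varphi .
\]
Thus \eqref{eq:field} equals $(KH^\tau)_*((\Lambda\gamma)\partial_\varphi)$ on all
of $P$, and
\begin{equation}\label{eq:conj}
G_\kappa=KH^\tau\,S_{\Lambda\gamma}\,(KH^\tau)^{-1}\qquad(\kappa>0).
\end{equation}
The map $KH^\tau$ preserves $|u|$, and \emph{on the set $|u|\geq3$ it does not
depend on $\kappa$}. This will allow us to choose $\kappa$ last.

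\medskip
\noindent\textbf{Step 3: the new tube.}
Let $u_\pm=\pm(R-\frac12)e_1$. Both points lie in $A$, while $u_+\in\inte B'$ and
$u_-\notin B'$. By (a), the open sets $(jKH^\tau)^{-1}(U)\cap[A]$, $U\in\cU'$, are
non-empty, and they do not depend on $\kappa$. The quotient of $[A]$ by the
translation $S_{1/q}$ is a connected manifold, as $m\geq2$. Apply (T2) in this
quotient and lift the isotopy. We get a diffeomorphism $h$ of $P$, compactly
supported in $[A]$, isotopic to the identity and commuting with $S_{1/q}$, such
that each of the circles $h[\{u_+\}]$ and $h[\{u_-\}]$ meets all these open sets.
For $\kappa>0$ put
\[
\Phi=KH^\tau h,\qquad j'=j\Phi .
\]
Then $\Phi$ preserves $[B(0,3)]$ and $[A]$, so $T'=j'[B']$ is disjoint from $T$.
As $K$ and $h$ are isotopic to the identity, $j'\simeq jH^\tau$.

The circle $j'[\{u_-\}]$ meets every $U\in\cU'$ and misses $T'$, which gives (S3).
The circle $j'[\{u_+\}]$ also meets every $U\in\cU'$. So there are points
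$\varphi'_U$ and a closed ball $J'\subset A\cap\inte B'$ centred at $u_+$ with
$j'(\{\varphi'_U\}\times J')\subset U$. Let $\sigma$ be a smooth function with
compact support in $A$ which is not constant on $J'$, and put
\[
\omega'=\Lambda(\gamma+\sigma).
\]
Then $\omega'=1/q+\sigma$ on $A$, so (S2) holds, and (S1) holds by
\eqref{eq:cobound}. Hence $(j',c',\omega',\cU')$ is a stage for every $\kappa>0$.
None of $h$, $\varphi_U'$, $J'$, $\sigma$ depends on $\kappa$.

Since $S_{\Lambda\gamma}=S_{1/q}$ on $[A]$, the map $h$ commutes with
$S_{\Lambda\gamma}$. By \eqref{eq:conj},
\[
f'=jG_\kappa\Theta j^{-1},\qquad\text{where }\
\Theta=\Phi S_{\Lambda\sigma}\Phi^{-1}.
\]
The function $\Lambda\sigma$ is supported in $\{|u|>3\}$. So $\Theta$ does not depend
on $\kappa$ and is the identity on $[B(0,3)]$. Multiply $\sigma$ by a positive
constant so small that
\begin{itemize}
\item $jG_\kappa\Theta j^{-1}\in\cN$ for all $\kappa\in[0,1]$;
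\item $j'S_{q\sigma}(j')^{-1}$ moves each point of $j[A]$ by less than $\eps$.
\end{itemize}
The last map coincides with $(f')^q$ on $j[A]$, and $F\setminus T\subset j[A]$. We
have now proved (1) and (3).

For (4), let $x=j'(\varphi,u)$ with $u\in B'$. If $|u|<R$, then $x\in j[A]$ and we
are done. If $|u|\geq R$, then $x$ lies on the $f'$-invariant circle
$j'[\{u\}]=jH^\tau[\{u\}]$, whose diameter is less than $\eps$ by (b).

\medskip
\noindent\textbf{Step 4: the choice of $\kappa$.}
Let $t_1$ be the reciprocal of the length of $\sigma(J')$. By \eqref{eq:twist} for
the new stage, (2) holds for $t\geq t_1$, whatever $\kappa>0$ is. It holds for
$t<t_0$ because $f'\in\cN$. Finally, the map $f'_0=jG_0\Theta j^{-1}$ agrees with
$f$ on the invariant set $j[J]$. By \eqref{eq:twist},
$(f_0')^t(U)\cap V\neq\emptyset$ for all $U,V\in\cU$ and $t\geq t_0$. As $f'\to f_0'$
when $\kappa\to0$, the finitely many of these relations with $t<t_1$ hold for $f'$
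if $\kappa>0$ is small. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3-rigid}]
Let $U_0,U_1,\dotsc$ be a base of non-empty open sets of $M$. Start with a stage
$(j_0,0,\omega_0,\emptyset)$ in which $\omega_0$ is so small that the attached map
$f_0$ lies in the interior of the given neighbourhood. Pass from stage $k$ to stage
$k+1$ by Lemma~\ref{lem:step}, with
\[
\tau=(-1)^k,\qquad \cU_{k+1}=\{U_i\colon i\leq k,\ U_i\not\subset T_k\},
\]
with an open neighbourhood $\cN_k$ of $f_k$, and with $\eps=\eps_k$. Denote the
resulting integer by $q_k$. The inclusion $\cU_k\subset\cU_{k+1}$ follows from (S3).
Choose $\eps_k\to0$ so that $q_k$ increases. Choose the $\cN_k$ so small that
$f_k$ converges in $\Diff^\infty(M)$ to a map $f$ in the given neighbourhood, and
\[
d(f^{q_k}x,f_{k+1}^{q_k}x)\leq\eps_k\qquad\text{for all }x\in M\text{ and all }k.
\]
Each $f_k$ has a fixed point, so $f$ has one.

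Since $T_k\cap T_{k+1}=\emptyset$, every $U_i$ belongs to $\cU_k$ for all large $k$.
Given basic sets $U$ and $V$, \eqref{eq:twist} and Lemma~\ref{lem:step}(2) provide
$t_*$ such that $f_k^t(U)\cap V\neq\emptyset$ for all $t\geq t_*$ and all large $k$.
Hence $f^t(\overline U)\cap\overline V\neq\emptyset$ for all $t\geq t_*$. Every
non-empty open set contains the closure of a basic set, so $f$ is strongly mixing.

Now let $k$ be odd. Then $j_k\simeq j_0H$ and $\tau=-1$, so
Lemma~\ref{lem:step}(4) applies to the passage from stage $k$ to stage $k+1$. As
$f_{k+1}$ is the identity outside $F_{k+1}$, we get
\[
d(f^{q_k}x,x)\leq2\eps_k\qquad\text{for }x\in T_{k+1}\cup(M\setminus F_{k+1}).
\]
Lemma~\ref{lem:step}(3), applied to the next passage, gives
\[
d(f^{q_{k+1}}x,x)\leq2\eps_{k+1}\qquad\text{for }x\in F_{k+1}\setminus T_{k+1}.
\]
These two sets cover $M$, so the pairs $(q_k,q_{k+1})$ with $k$ odd are as required.
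\end{proof}

\subsection{Subshifts}
\begin{thm}\label{thm:subshift}
For every $n\geq2$ there is a non-trivial subshift of $\{0,1\}^\Z$ with a fixed
point which is mixing of order $n$ and $(n+1)$-rigid.
\end{thm}

Fix $n$. Put $\ell_0=1$, $r_0=0$, and for $k\geq1$
\[
p_k=100\cdot12^n\ell_{k-1},\qquad r_k=np_k+k,\qquad \ell_k=30n^2p_k .
\]
Then $\ell_{k-1}\geq\max\{k,r_{k-1}\}$. We identify subsets of $\Z$ with their
indicator sequences. A sequence $x$ \emph{satisfies $(P_k)$} if, for every $i\in\Z$,
two of the $n+1$ words
\[
x[i+lp_k,\ i+lp_k+k),\qquad 0\leq l\leq n,
\]
coincide. Each instance of this condition involves only an interval of length $r_k$.

The \emph{hull} of a finite set is the smallest interval containing it, and
distances between finite sets will be measured between their hulls. A non-empty
finite set is \emph{$k$-good} if it has diameter at most $\ell_k$ and satisfies
$(P_1),\dotsc,(P_k)$. A \emph{$k$-configuration} is a family of at most $n$
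$k$-good sets at mutual distances greater than $r_k$. A union of sets satisfying
$(P_1),\dotsc,(P_k)$ at mutual distances greater than $r_k$ again satisfies
$(P_1),\dotsc,(P_k)$.

\begin{lem}\label{lem:extend}
For every $(k-1)$-configuration there is a $k$-configuration such that:
\begin{enumerate}
\item each old member is contained in a new member, and each new member contains
an old one;
\item the old and the new union agree on the $\ell_{k-1}$-neighbourhood of the hull
of each old member;
\item if neighbouring old members are at distance at most $p_k$, then there is only
one new member.
\end{enumerate}
\end{lem}

\begin{proof}
Write $p=p_k$ and start with $D=\ell_{k-1}$. As long as two neighbouring sets are at
distance less than $10D$, unite them and multiply $D$ by $12$. We end with sets
$G_1<\dotsb<G_s$, $s\leq n$, which satisfy $(P_1),\dotsc,(P_{k-1})$, have diameter
at most $D$ and are at mutual distances at least $10D$. Here
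$\ell_{k-1}\leq D\leq p/100$. Let $\Pi_i=G_i+p\Z$.

We assign to each $G_i$ an interval $I_i$ containing it. Call the gap between $G_i$
and $G_{i+1}$ \emph{short} if their distance is at most $10np$. In that case
consider the intervals $[t-D,t+D]$ for $t=\max G_i+2D$ and $t=\max G_i+7D$. Both
miss $\Pi_i$, and $\Pi_{i+1}$ meets at most one of them. Choose $t$ whose interval
misses both sets, end $I_i$ at $t$ and begin $I_{i+1}$ at $t+1$. On a side of $G_i$
where there is no short gap, let $I_i$ extend for a distance $(n+\frac52)p$ beyond
$G_i$.

For each maximal chain $G_a,\dotsc,G_b$ joined by short gaps, form the new member
\[
G=\bigcup_{i=a}^b(\Pi_i\cap I_i).
\]
Its diameter is at most $nD+10n(n-1)p+(2n+5)p\leq\ell_k$. Different new members are
at distance at least $(8n-5)p>r_k$. Each $I_i$ contains the $D$-neighbourhood of the
hull of $G_i$, so (1)--(3) hold. The set $G$ is a union of whole translates of the
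$G_i$ at mutual distances greater than $2D$, so it satisfies
$(P_1),\dotsc,(P_{k-1})$.

It remains to check $(P_k)$. The set $\Pi_i$ has no element within distance $D-1$ of
an end of $I_i$, and $k\leq D$. So on any window of length $k$ the set $G$ agrees with
one of the $p$-periodic patterns $\Pi_a,\dotsc,\Pi_b,\emptyset$. If an interval of
length $r_k$ lies in $I_a\cup\dotsb\cup I_b$, its windows need only
$\Pi_a,\dotsc,\Pi_b$. Otherwise they need only $\emptyset$ and one of $\Pi_a,\Pi_b$,
because $(n+\frac52)p>r_k$. In both cases at most $n$ patterns occur. Two of the
$n+1$ windows in $(P_k)$ therefore follow the same pattern and carry the same word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subshift}]
For a $k$-good set $G$, let $w_k(G)$ be the restriction of its indicator sequence to
the $\ell_k$-neighbourhood of its hull. Let $\mathcal L$ consist of the subwords of
all these words, $k\geq0$. By Lemma~\ref{lem:extend}, $w_k(G)$ occurs in the
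interior of $w_{k+1}(G')$ for some $(k+1)$-good set $G'$. Hence $\mathcal L$ is the
language of a subshift $X$, and each word of $\mathcal L$ occurs at all sufficiently
high levels. The language contains $1$ and arbitrarily long blocks of zeros, so $X$
is non-trivial and contains the zero sequence. Every point of $X$ satisfies every
$(P_k)$. Taking the times $0,p_k,\dotsc,np_k$, we see that the shift is
$(n+1)$-rigid.

Given $n$ words of $\mathcal L$, extend them to words $w_k(G_1),\dotsc,w_k(G_n)$ of a
common level $k$. Place these at arbitrary disjoint positions in $\Z$. The
corresponding translates of the $G_i$ form a $k$-configuration. Apply
Lemma~\ref{lem:extend} repeatedly. By (2) the $n$ words stay in place. By (1) the
largest gap between neighbouring members does not grow, so by (3) we eventually reach
a single $k'$-good set $G$. Then $w_{k'}(G)$ contains the $n$ words at the prescribed
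positions. Thus $X$ is mixing of order $n$.
\end{proof}

\section{Invariant scrambled sets of higher order}\label{sec:scrambled}

\subsection{Topological dynamics}
A point is \emph{transitive} if its $\omega$-limit set is $X$. A system is
\emph{transitive} if it has such a point, and the transitive points then form a dense
$G_\delta$ set. It is \emph{exact} if each non-empty open set is mapped onto $X$ by
some iterate. It has the \emph{specification property} if for every $\eps>0$ there is
$N_\eps$ such that, for any points $y_1,\dotsc,y_s$ and any integers
$0=j_1\leq k_1<\dotsb<j_s\leq k_s$ with $j_{l+1}-k_l\geq N_\eps$, some $z\in X$
satisfies $d(f^tz,f^ty_l)<\eps$ for $j_l\leq t\leq k_l$, $1\leq l\leq s$. Exact
systems, and surjective systems with the specification property, are strongly mixing.

A set $C\subset X$ is \emph{uniformly recurrent}, \emph{uniformly proximal} or
\emph{uniformly mean proximal} if, respectively, the sequence
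\[
\sup_{x\in C}d(f^kx,x),\qquad \diam f^k(C),\qquad\text{or}\qquad
\frac1k\sum_{t=1}^k\diam f^t(C)
\]
has lower limit zero. A set is \emph{uniformly chaotic} if it is an increasing union
of Cantor sets that are uniformly recurrent and uniformly proximal. It is
\emph{uniformly mean chaotic} if these Cantor sets can be taken uniformly mean
proximal. A pair $(x,y)$ is \emph{mean proximal} if $\{x,y\}$ is uniformly mean
proximal. For fixed $y$, the points $x$ with this property form a $G_\delta$ set, the
\emph{mean proximal cell} of $y$.

A set with at least $n$ points is \emph{distributionally $n$-$\delta$-scrambled} if
for any distinct $x_1,\dotsc,x_n$ in it and any $\eta>0$, both of the sets
\[
\Bigl\{t\colon\max_{i<j}d(f^tx_i,f^tx_j)<\eta\Bigr\},\qquad
\Bigl\{t\colon\min_{i<j}d(f^tx_i,f^tx_j)>\delta\Bigr\}
\]
have upper density one.

Let $C(X)$ be the hyperspace of non-empty compact subsets of $X$. A family
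$Q\subset C(X)$ is \emph{hereditary} if it contains the non-empty compact subsets of
its members. The uniformly recurrent, the uniformly proximal and the uniformly mean
proximal compact sets form hereditary $G_\delta$ families \cite[Section 3]{LLX18}.
So do, for a $G_\delta$ set $R\subset X^n$, the compact sets all of whose $n$-tuples
of distinct points lie in $R$ \cite[Lemma 2.3]{LLX18}. We need the following part of
the dynamical Kuratowski--Mycielski theorem.

\begin{thm}[{\cite[Theorem 1.2]{LLX18}}]\label{thm:KM}
Let $X$ have no isolated points and let $Q\subset C(X)$ be a hereditary $G_\delta$
family. Suppose that $Q$ contains all non-empty finite subsets of some dense
countable invariant set. Then there are Cantor sets $A_1,A_2,\dotsc$ with dense union
such that $\bigcup_{j=0}^N\bigcup_{i=1}^Nf^j(A_i)\in Q$ for all $N\geq1$.
\end{thm}

The next lemma is the argument of \cite[Section 3]{LLX18}, run for all orders at once.

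\begin{lem}\label{lem:large}
Let $(X,f)$ be non-trivial, with a fixed point $p$ and a transitive point $x$. For
each $n\geq2$ let $R_n\subset X^n$ be a $G_\delta$ set containing all $n$-tuples of
distinct points of the orbit of $x$. Then there is a dense invariant uniformly chaotic
set whose $n$-tuples of distinct points lie in $R_n$ for all $n$. If $(x,p)$ is mean
proximal, the set can be chosen uniformly mean chaotic.
\end{lem}

\begin{proof}
If the orbit of $x$ were finite, $X$ would be a periodic orbit containing $p$, hence
trivial. So this orbit is infinite and $X$ has no isolated points. A finite subset of
the orbit is uniformly recurrent and uniformly proximal, since $x$ and $p$ are limit
points of the orbit. If $(x,p)$ is mean proximal, it is also uniformly mean proximal,
because
\[
\diam f^t\{x,fx,\dotsc,f^lx\}\leq2\sum_{i=0}^ld(f^{t+i}x,p).
\]
Apply Theorem~\ref{thm:KM} to the intersection $Q$ of the corresponding families and
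of the families defined by the $R_n$. Put
$C_N=\bigcup_{j=0}^N\bigcup_{i=1}^Nf^j(A_i)$. Each $A_i$ is uniformly recurrent, so
each $f^j$ is injective on it. Therefore $C_N$ is a Cantor set, and $\bigcup_NC_N$ has
the required properties.
\end{proof}

\subsection{Invariant \texorpdfstring{$n$-$\delta$}{n-delta}-scrambled sets}
We use the criterion of \cite[Theorem 3.11]{LLX18} in the following form.

\begin{prop}\label{prop:criterion}
\begin{enumerate}
\item If $(X,f)$ has an invariant $n$-$\delta$-scrambled set, then
$\sep_n(f)\geq\delta$.
\item A non-trivial transitive system with a fixed point $p$ has a dense invariant
uniformly chaotic set which is $n$-$\sep_n(f)$-scrambled for every $n$ with
$\sep_n(f)>0$. If the mean proximal cell of $p$ is dense, the set can be chosen
uniformly mean chaotic.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A tuple of points with finite orbits is eventually periodic, so it cannot satisfy
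both conditions in the definition. Hence the set contains a point $x$ with infinite
orbit. Given $0=k_1<\dotsb<k_n$, the points $f^{k_i}x$ are distinct members of the
set. So some limit point $z$ of the orbit of $x$ satisfies
$d(f^{k_i}z,f^{k_j}z)\geq\delta$ for all $i<j$.

(2) Let $R_n$ be the $G_\delta$ set of tuples with
$\limsup_t\min_{i<j}d(f^tx_i,f^tx_j)\geq\sep_n(f)$. Let $x$ be a transitive point,
chosen in the mean proximal cell of $p$ if that cell is dense. Given
$0\leq l_1<\dotsb<l_n$, put $k_i=l_i-l_1$ and choose $z$ with
$\min_{i<j}d(f^{k_i}z,f^{k_j}z)\geq\sep_n(f)$. As $z$ is a limit point of the orbit of
$f^{l_1}x$, we have $(f^{l_1}x,\dotsc,f^{l_n}x)\in R_n$. Now apply
Lemma~\ref{lem:large}.
\end{proof}

\begin{lem}\label{lem:mixing}
A non-trivial system which is mixing of order $n$ is not $n$-rigid.
\end{lem}

\begin{proof}
Suppose that $\max_z\min_{i<j}d(f^{k_i}z,f^{k_j}z)\to0$ along a sequence of tuples
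$0=k_1<\dotsb<k_n$. Passing to a subsequence, we may assume that each difference
$k_{i+1}-k_i$ is constant or tends to infinity. The unbounded differences divide the
tuple into $b\leq n$ blocks. The $l$-th block is a translate of a fixed set
$E_l\subset[0,L]$ with least element $0$.

Let $y$ be a transitive point. Its orbit is infinite, since a non-trivial periodic
orbit is not mixing. So with $y_l=f^{l(L+1)}y$, the points $f^ey_l$, where
$1\leq l\leq b$ and $e\in E_l$, are distinct. Choose open sets $V_l\ni y_l$ such that
the sets $f^e(V_l)$ are at mutual distances at least some $\delta>0$. Far along the
sequence, mixing gives a point $z$ which visits $V_l$ at the first time of the $l$-th
block, for every $l$. The points $f^{k_i}z$ are then pairwise $\delta$-separated, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:manifold} and~\ref{thm:hierarchy}]
By Lemma~\ref{lem:mixing}, the diffeomorphisms of Theorem~\ref{thm:3-rigid} satisfy
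$\sep_2>0=\sep_3$, and the subshifts of Theorem~\ref{thm:subshift} satisfy
$\sep_n>0=\sep_{n+1}$. Apply Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{Positive entropy}
Uniformly rigid systems have zero entropy \cite{GM89}. The same holds for $n$-rigid
systems, by the following form of the familiar fact that positive entropy excludes
partial rigidity. We refer to \cite{W82} for entropy theory.

\begin{lem}\label{lem:entropy}
Let $\mu$ be an ergodic invariant probability measure of positive entropy. For every
$\eps>0$ there is $\delta>0$ such that
\[
\mu\{x\colon d(x,f^kx)\leq\delta\}<\eps\qquad\text{for all }k\geq1 .
\]
\end{lem}

\begin{proof}
Choose a finite Borel partition $\cP$ with $h=h_\mu(f,\cP)>0$, and write
$\cP_a^b=\bigvee_{i=a}^bf^{-i}\cP$. By the chain rule, the conditional information
function satisfies
\[
I_L:=I(\cP_0^{L-1}\mid\cP_L^\infty)=\sum_{i=0}^{L-1}I(\cP\mid\cP_1^\infty)\circ f^i .
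\]
So $I_L/L\to h$ almost everywhere by the ergodic theorem. Fix $L$ such that
$\mu\{I_L<Lh/2\}<\eps/4$ and $e^{-Lh/2}<\eps/4$.

Let $k\geq L$, and let $E_k$ be the set of $x$ for which $x$ and $f^kx$ lie in the same
atom of $\cP_0^{L-1}$. For such an atom $A$ put
$G_A=\{\mu(A\mid\cP_L^\infty)\leq e^{-Lh/2}\}$. Both $G_A$ and $f^{-k}A$ are
$\cP_L^\infty$-measurable. Hence
\begin{align*}
\mu(E_k\cap\{I_L\geq Lh/2\})&=\sum_A\mu(A\cap f^{-k}A\cap G_A)\\
&=\sum_A\int_{f^{-k}A\cap G_A}\mu(A\mid\cP_L^\infty)\,d\mu\leq e^{-Lh/2},
\end{align*}
and $\mu(E_k)<\eps/2$. Choose a compact subset of each atom so that their union $C$ has
measure greater than $1-\eps/4$. Let $\delta>0$ be smaller than the distances between
these compact sets. If $x,f^kx\in C$ and $d(x,f^kx)\leq\delta$, then $x\in E_k$. This
proves the estimate for all $k\geq L$. The periodic points form a $\mu$-null set, so
after decreasing $\delta$ it also holds for the finitely many $k<L$.
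\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By the variational principle there is an ergodic measure $\mu$ of positive entropy.
Let $\delta$ be given by Lemma~\ref{lem:entropy} for $\eps=1/n^2$. For any
$0=k_1<\dotsb<k_n$, the set of $z$ with $d(f^{k_i}z,f^{k_j}z)\leq\delta$ for some $i<j$
has measure less than $1/2$. Thus $\sep_n(f)\geq\delta$, and
Proposition~\ref{prop:criterion} gives the first assertion.

In a non-trivial exact system, some iterate maps each of two disjoint closed balls onto
$X$, so the entropy is positive. Moreover, the points which are eventually mapped to the
fixed point are dense, so its mean proximal cell is dense.
Proposition~\ref{prop:criterion} gives the second assertion.
\end{proof}

\subsection{Invariant distributionally scrambled sets}
Here we need an orbit which stays away from several of its shifts at all times, with a
bound depending only on their number. For one shift this is \cite[Lemma 14]{FOW14}. The
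treatment of small shifts below follows the proof of \cite[Proposition 3.15]{LLX18}.

\begin{lem}\label{lem:spikes}
Let $(X,f)$ be as in Theorem~\ref{thm:spec}. For every $D\geq1$ there is $\delta>0$ such
that, for every set $\Delta$ of at most $D$ positive integers, some $z\in X$ satisfies
\[
d(f^tz,f^{t+k}z)\geq\delta\qquad\text{for all }t\geq0\text{ and }k\in\Delta .
\]
\end{lem}

\begin{proof}
Let $p$ be a fixed point and $a\neq p$. Put $\eps=d(a,p)/4$, $N=N_\eps\geq1$ and
$L=10ND$. We choose integers $L=s_0<s_1<\dotsb$ such that
\[
L\leq s_{i+1}-s_i\leq2L\quad\text{and}\quad|s_j-s_i-k|\geq N\qquad(i<j,\ k\in\Delta).
\]
Suppose that $s_0,\dotsc,s_{j-1}$ are chosen. There are $L+1$ candidates for $s_j$. For a
fixed $k$ the numbers $s_i+k$ are $L$-separated, so at most two of them are within $N$ of
a candidate, and each excludes fewer than $2N$ candidates. As $4ND<L$, some candidate
remains.

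By surjectivity, specification and compactness, there is $z$ with
$d(f^{s_i}z,a)\leq\eps$ for all $i$, and $d(f^tz,p)\leq\eps$ whenever $t\geq0$ is at
distance at least $N$ from every $s_i$. Fix $k\in\Delta$ and $i\geq0$. If $k\geq N$, then
$s_i+k$ is such a time, so $d(f^{s_i}z,f^{s_i+k}z)\geq2\eps$. If $k<N$, choose $l\leq N$
with $N\leq lk\leq2N$. Then $s_i+lk$ is such a time. By the triangle inequality, some
$t'\in[s_i,s_i+2N]$ satisfies
\begin{equation}\label{eq:apart}
d(f^{t'}z,f^{t'+k}z)\geq2\eps/N .
\end{equation}
In both cases, every interval $[t,t+3L]$ with $t\geq0$ contains a time $t'$ satisfying
\eqref{eq:apart}. Choose $\delta>0$ such that $d(x,y)<\delta$ implies
$d(f^lx,f^ly)<2\eps/N$ for $0\leq l\leq3L$. This $\delta$ does not depend on $\Delta$ and
is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Every mean proximal cell is dense. Indeed, let $z\in X$ and $\eta>0$. The set of $x$ such
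that $\frac1k\sum_{t=1}^kd(f^tx,f^tz)<\eta$ for some $k\geq1/\eta$ is open. It is also
dense: by specification we can approximate any given point at time $0$, and follow $z$ as
closely as we like from some fixed time on, for as long as we like. Baire's theorem now
applies.

For $n\geq2$ let $2\delta_n$ be the constant of Lemma~\ref{lem:spikes} for $D=\binom n2$,
and let $z_{n,\Delta}$ be the point it provides for $\Delta$. There are countably many of
these points. So there is a transitive point $x$ which is mean proximal to all of them and
to the fixed point.

Let $R_n$ be the set of $(x_1,\dotsc,x_n)$ for which
$\{t\colon\min_{i<j}d(f^tx_i,f^tx_j)>\delta_n\}$ has upper density one. It is a $G_\delta$
set, since for each $k$ and $\eta$ the condition that more than $(1-\eta)k$ of the times
$1,\dotsc,k$ are counted is open. Given $0\leq l_1<\dotsb<l_n$, put
$\Delta=\{l_j-l_i\colon i<j\}$ and $z=z_{n,\Delta}$. For every $t$ the points
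$f^{t+l_i}z$ are pairwise $2\delta_n$-separated. Choose $\eta>0$ such that $d(y,y')<\eta$
implies $d(f^{l_i}y,f^{l_i}y')<\delta_n/2$ for all $i$. As $(x,z)$ is mean proximal, the
times $t$ with $d(f^tx,f^tz)<\eta$ have upper density one. At these times the points
$f^{t+l_i}x$ are pairwise more than $\delta_n$ apart. Thus
$(f^{l_1}x,\dotsc,f^{l_n}x)\in R_n$.

Lemma~\ref{lem:large} gives a dense invariant uniformly mean chaotic set whose $n$-tuples
of distinct points lie in $R_n$ for all $n$. Each such tuple is contained in a uniformly
mean proximal set, so it also satisfies the other condition in the definition. Hence the
set is distributionally $n$-$\delta_n$-scrambled for all $n\geq2$.
\end{proof}

The proof of Lemma~\ref{lem:step} needs dimension at least three, and it does not preserve
volume. We leave the following cases open.

\begin{que}
Can a strongly mixing homeomorphism of a compact surface be $n$-rigid for some $n$? Can the
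diffeomorphism in Theorem~\ref{thm:manifold} be chosen to preserve a given smooth volume?
\end{que}

\end{document}
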